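\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\f}{\mathbf f}
\newcommand{\ft}{\widetilde{\mathbf f}}
\newcommand{\fA}{{}_\A\mathbf f}
\newcommand{\U}{\mathbf U}
\newcommand{\Ut}{\widetilde{\mathbf U}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\UA}{{}_\A\dot{\mathbf U}}
\newcommand{\Sch}{\mathbf S}
\newcommand{\SA}{{}_\A\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\That}{\widehat{\mathbf T}}
\newcommand{\B}{\mathbf B}
\newcommand{\Bd}{\dot{\mathbf B}}
\newcommand{\LA}{{}_\A\Lambda}
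\newcommand{\ii}{\mathbf i}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Presenting integral generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 17B67, 20G43}
\keywords{Generalized Schur algebras, divided powers, Serre relations,
Kac--Moody algebras, canonical bases}

\begin{abstract}
We present the integral form of a generalized $q$-Schur algebra by
generators and relations, for every symmetrizable Cartan matrix and every
saturated set of weights. The presentation holds over any commutative
ring. The commutation relations between divided powers suffice by
themselves if and only if all root strings in the set of weights are
finite, which is always so for the algebras of Donkin and Doty. In the
other cases one adds the product rule for divided powers and the higher
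order Serre relations. We also prove an integral Gabber--Kac theorem:
these last two families of relations define Lusztig's
$\Z[v,v^{-1}]$-form of the positive part of a quantized enveloping
algebra.
\end{abstract}
\maketitle

\parskip=2pt

\section*{Introduction}

Donkin \cite{Donkin} attached a generalized Schur algebra to a reductive
group and a finite saturated set $\pi$ of dominant weights. Extending the
type $A$ results of \cite{DG1}, Doty \cite{Doty} presented its
quantization $\Sch(\pi)$ over $\Q(v)$ by generators and relations, and
identified it with a quotient of Lusztig's algebra $\Ud$. Other forms of
this theorem are in \cite{DGS} and \cite{McGerty}; the latter also treats
affine analogues at level zero. Doty and Giaquinto \cite{DG2}, following a
remark of Rouquier, showed that over $\Q(v)$ the Serre relations can be
left out.

Modular representation theory requires the form $\SA(\pi)$ over
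$\A=\Z[v,v^{-1}]$. In type $A$ it was presented by Fu and Gao \cite{FG};
see \cite{FS} for queer Schur superalgebras. An integral presentation in
finite type, with Serre relations, is stated in \S8 of the arXiv version
of \cite{Doty}. The argument there identifies the presented algebra with
its image over $\Q(v)$, so it determines that algebra only up to torsion.
Lusztig's presentation of $\UA$ in \cite[31.1.3]{L} takes all the
relations of the positive part $\fA$ as given.

In this paper we present $\SA(\pi)$ for every symmetrizable Cartan matrix
and every saturated set $\pi$, finite or not (Theorem \ref{main}). If the
root strings in $W\pi$ are finite, the only relations needed, apart from
those recording weights, are the rules for moving $E_i^{(a)}$ past
$F_j^{(b)}$. The Serre relations are consequences of these, and so is the
formula for $E_i^{(a)}E_i^{(b)}$. We show that the condition on root
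strings is also necessary. For arbitrary $\pi$ it is enough to add the
product rule for divided powers and Lusztig's higher order Serre
relations.

The proof goes through a presentation of $\fA$ itself (Theorem
\ref{GK}). Over $\Q(v)$ this is the quantum Gabber--Kac theorem
(\cite{GaKa}, \cite[33.1]{L}). For $v=1$ in finite type, compare
Takeuchi's presentation of the hyperalgebra of a reductive group
\cite{Takeuchi}; we claim no novelty for that case of Theorem \ref{GK}.

The algebras are defined in \S\ref{algebras}, and the results of Lusztig
and Kashiwara that we use are stated in \S\ref{recollect}. In
\S\ref{integrable} we show that the higher order Serre relations hold on
integrable modules. This is an integral version of the
$\mathfrak{sl}_2$ argument behind Rouquier's remark, for which see
\cite[4.3.2]{CG} and \cite[B.1]{KMPY}. The main step is \S\ref{weyl},
where we prove that the commutation relations and integrability already
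determine the Weyl modules. The idea of building a maximal integrable
module one simple root at a time comes from Joseph \cite{Joseph}, Kumar
\cite{Kumar} and Mathieu \cite{Mathieu}. We control each step by
Kashiwara's string property of Demazure crystals; global bases were put to
a related use in finite type by Woodcock \cite{Woodcock}. The
presentations of $\fA$ and $\UA$ follow in \S\ref{Udot}.

In \S\ref{schur} we construct two bases of $\SA(\pi)$ and prove the main
theorem. In finite type the first basis goes back to \cite{Linf} and
\cite{DG2}. The second is the canonical basis; over $\Q(v)$, quotients of
$\Ud$ with canonical bases were constructed in Kac--Moody type by Li and
Zhang \cite{LZ}. Specializations are treated in \S\ref{basechange} and
examples in \S\ref{examples}.

Unexplained notation is that of \cite{L}.

\section{The algebras $\T(\pi)$ and $\Sch(\pi)$}\label{algebras}

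\subsection{}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite,
and let $d_i$ be positive integers such that $(d_ia_{ij})$ is symmetric.
A \emph{component} is a connected component $J\subset I$ of the Dynkin
diagram. Fix a free abelian group $X$ of finite rank, linearly
independent elements $\alpha_i\in X$, and linearly independent elements
$\alpha_i^\vee\in\operatorname{Hom}(X,\Z)$, with
$\bil{\alpha_i^\vee}{\alpha_j}=a_{ij}$. Write
$\lambda_i=\bil{\alpha_i^\vee}{\lambda}$. The vectors $(\lambda_i)_{i\in I}$
form a subgroup of finite index in $\Z^I$.

Let $X^+$ be the set of $\lambda$ with all $\lambda_i\ge0$, and let $W$ be
the Weyl group. Write $\mu\le\lambda$ if
$\lambda-\mu\in\sum_i\N\alpha_i$. For $J\subset I$ put
$Q_J=\sum_{j\in J}\Z\alpha_j$, and let $W_J$ be generated by the $s_j$,
$j\in J$. Finally, put $v_i=v^{d_i}$ and
\[
\qb{m}{t}_i=\prod_{s=1}^t
\frac{v_i^{m-s+1}-v_i^{-m+s-1}}{v_i^s-v_i^{-s}}\in\A
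\qquad(m\in\Z,\ t\in\N).
\]

\subsection{}\label{rel}
Let $\Ut$ be the associative $\A$-algebra with generators $1_\lambda$,
$E_i^{(a)}1_\lambda$, $F_i^{(a)}1_\lambda$ ($\lambda\in X$, $i\in I$,
$a\ge1$) and the relations (a), (b), (c) below. The first relations
record weights:
\begin{equation}
\begin{gathered}
1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\\
1_{\lambda+a\alpha_i}(E_i^{(a)}1_\lambda)=E_i^{(a)}1_\lambda
=(E_i^{(a)}1_\lambda)1_\lambda,\\
1_{\lambda-a\alpha_i}(F_i^{(a)}1_\lambda)=F_i^{(a)}1_\lambda
=(F_i^{(a)}1_\lambda)1_\lambda .
\end{gathered}\tag{a}
\end{equation}
In a product we display only one idempotent, since it determines the
others. We read $E_i^{(a)}$ and $F_i^{(a)}$ as $1$ if $a=0$ and as $0$ if
$a<0$. The \emph{commutation relations} are
\begin{gather}
E_i^{(a)}F_j^{(b)}1_\lambda=F_j^{(b)}E_i^{(a)}1_\lambda\qquad(i\ne j),
\tag{b}\\
E_i^{(a)}F_i^{(b)}1_\lambda=\sum_{t\ge0}\qb{a-b+\lambda_i}{t}_i
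F_i^{(b-t)}E_i^{(a-t)}1_\lambda. \tag{c}
\end{gather}
Modules are always assumed to be direct sums of their weight spaces
$1_\lambda M$.

Let $\ft$ be the free associative $\A$-algebra on symbols
$\theta_i^{(a)}$ ($i\in I$, $a\ge1$), graded by giving $\theta_i^{(a)}$
degree $a\alpha_i$. Put $\theta_i^{(0)}=1$. For $x\in\ft$ define
$x^+1_\lambda$ and $x^-1_\lambda$ by substituting $E_i^{(a)}$,
respectively $F_i^{(a)}$, for $\theta_i^{(a)}$. Consider the elements
\begin{align*}
D_i(a,b)&=\theta_i^{(a)}\theta_i^{(b)}-\qb{a+b}{a}_i\theta_i^{(a+b)}
&&(a,b\ge1),\\
G_{ij}(m,n)&=\sum_{r+s=m}(-1)^rv_i^{r(1-m-na_{ij})}
\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(s)}
&&(i\ne j,\ n\ge1,\ m>-na_{ij}).
\end{align*}
The \emph{product rule} and the \emph{higher order Serre relations}, which
are not imposed in $\Ut$, are
\begin{gather}
D_i(a,b)^\pm1_\lambda=0, \tag{d}\\
G_{ij}(m,n)^\pm1_\lambda=0. \tag{e}
\end{gather}
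The usual Serre relations are the case $n=1$, $m=1-a_{ij}$ of (e).

\subsection{}
A subset $\pi$ of $X^+$ is \emph{saturated} if it contains every dominant
weight that lies below one of its elements. Let $\T(\pi)$ be the quotient
of $\Ut$ by the relations $1_\lambda=0$ ($\lambda\notin W\pi$). Let
$\That(\pi)$ be the quotient of $\T(\pi)$ by \ref{rel}(d), (e). If $W\pi$
is finite, these algebras have the identity element
$\sum_{\lambda\in W\pi}1_\lambda$.

We say that a subset $\Omega$ of $X$ has \emph{finite strings} if
$\Omega\cap(\mu+\Z\alpha_i)$ is finite for all $\mu\in X$ and $i\in I$.

\subsection{}
Let $\Ud$ be the modified quantized enveloping algebra over $\Q(v)$, with
integral form $\UA$ and canonical basis $\Bd$. An integrable
$\Ud$-module \emph{belongs to} $\pi$ if its weights lie in $W\pi$. As in
\cite{Donkin}, we define the \emph{generalized $q$-Schur algebra}
$\Sch(\pi)$ to be the quotient of $\Ud$ by the common annihilator of the
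modules belonging to $\pi$. Let $\SA(\pi)$ be the image of $\UA$ in it.
For finite type and finite $\pi$ these are the algebras of
\cite[\S\S3--5]{Doty}. All the relations of \ref{rel} hold in $\UA$, so
there are surjections
\[
\T(\pi)\longrightarrow\That(\pi)\longrightarrow\SA(\pi).
\]

\begin{thm}\label{main}
Let $\pi$ be any saturated subset of $X^+$.

(i) The map $\That(\pi)\to\SA(\pi)$ is an isomorphism. The elements of
$\Bd$ with nonzero image give an $\A$-basis of this algebra.

(ii) The map $\T(\pi)\to\SA(\pi)$ is an isomorphism if and only if $W\pi$
has finite strings.
\end{thm}

The proof is completed in \ref{mainproof}. By Lemma \ref{dichotomy}, the
condition in (ii) holds whenever $\pi$ is the set of dominant weights
below finitely many given ones. It holds for every $\pi$, even for
$\pi=X^+$, if all components are of indefinite type.

\section{Recollections}\label{recollect}

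\subsection{}\label{f}
Let $\f$ be Lusztig's algebra, $\fA$ its $\A$-subalgebra generated by the
divided powers $\theta_i^{(a)}$, and $\B$ the canonical basis, which is an
$\A$-basis of $\fA$. The elements $D_i(a,b)$ and $G_{ij}(m,n)$ vanish in
$\fA$ \cite[7.1.5]{L}. Multiplication by $\theta_i$, on either side, is
injective on $\f$ \cite[Chapters 16, 17]{L}. The relations
\ref{rel}(a)--(c) hold in $\UA$, and the elements $b^-b'^+1_\lambda$
($b,b'\in\B$, $\lambda\in X$) form an $\A$-basis of $\UA$
\cite[23.1.3, 23.2]{L}.

\subsection{}\label{strings}
For $\lambda\in X^+$ let $\Lambda_\lambda$ be the simple integrable module
with highest weight vector $\eta_\lambda$. Its weights are
$W$-conjugate to dominant weights $\le\lambda$. Let $\B(\lambda)$ be the
set of $b\in\B$ with $b^-\eta_\lambda\ne0$, and identify $b$ with
$b^-\eta_\lambda$. Then $\B(\lambda)$ is an $\A$-basis of the Weyl module
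$\LA_\lambda=\UA\eta_\lambda$ \cite[14.4.11, 19.3]{L}.

For each $i$, the crystal operators partition $\B(\lambda)$ into
\emph{$i$-strings} $b_0,\dots,b_l$. We call $l$ the length of the string;
the value of $\alpha_i^\vee$ on the weight of $b_a$ is $l-2a$. The span of
the strings of length $\ge l$ is stable under all $E_i^{(a)}$ and
$F_i^{(a)}$. Modulo the span of the strings of length $>l$,
\begin{equation}
F_i^{(a)}b_0\equiv b_a,\qquad E_i^{(a)}b_l\equiv b_{l-a}
\qquad(0\le a\le l). \tag{a}
\end{equation}
See \cite[\S2.5]{K2}, or apply \cite[27.1.7, 27.1.8]{L} in rank one.

\begin{thm}[{Kashiwara \cite[3.2.3, 3.3.5]{K1}}]\label{demazure}
Let $\lambda\in X^+$ and let $\ii=(i_1,\dots,i_r)$ be a sequence in $I$.

(i) The $\Q(v)$-span of the vectors
$F_{i_1}^{(a_1)}\cdots F_{i_r}^{(a_r)}\eta_\lambda$, where
$a_1,\dots,a_r\ge0$, is spanned by a finite subset $\B_\ii$ of
$\B(\lambda)$.

(ii) If an $i$-string $b_0,\dots,b_l$ meets $\B_\ii$, then either it is
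contained in $\B_\ii$ or it meets it in $b_0$ alone.

(iii) $\B_{(i,\ii)}$ is the union of the $i$-strings that meet $\B_\ii$.
\end{thm}

Kashiwara treats reduced words; the span is then the Demazure module of
$w=s_{i_1}\cdots s_{i_r}$ and depends only on $w$. The general case
follows by induction on $r$. Indeed, if $s_iw<w$ then $w$ has a reduced
word beginning with $i$, so its Demazure module is $F_i$-stable and its
basis is a union of $i$-strings.

\subsection{}\label{tensor}
Let $\lambda,\mu\in X^+$ and $\zeta=\lambda-\mu$. The integrable module
$M={}^\omega\Lambda_\mu\otimes\Lambda_\lambda$ is the quotient of
$\Ud1_\zeta$ by the left ideal $P(\lambda,\mu)$ generated by the
$E_i^{(a)}1_\zeta$ with $a>\mu_i$ and the $F_i^{(a)}1_\zeta$ with
$a>\lambda_i$. This left ideal is spanned by a subset of $\Bd$. The other
elements of $\Bd\cap\Ud1_\zeta$ map bijectively to the canonical basis of
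$M$. A given element of $\Bd\cap\Ud1_\zeta$ lies outside $P(\lambda,\mu)$
once all $\lambda_i$ and $\mu_i$ are large. See \cite[23.3, 25.2.1]{L}.

We also need the following result of Kashiwara (\cite{K1}, as stated in
\cite[(2.28)]{K2}). If $N$ is a $\U^+$-submodule of $M$ spanned by
canonical basis elements, then the submodule $\U N$ is also spanned by
canonical basis elements.

\section{Integrable modules}\label{integrable}

\subsection{}\label{basic}
The integer $a-b+\lambda_i$ in \ref{rel}(c) does not change when $a$ and
$b$ are lowered by the same amount. The identity
$\sum_{s+t=n}\qb{m}{s}_i\qb{-m}{t}_i=\delta_{n,0}$, a case of
\cite[1.3.1(e)]{L}, therefore inverts \ref{rel}(c):
\begin{equation}
F_i^{(b)}E_i^{(a)}1_\lambda=\sum_{t\ge0}\qb{b-a-\lambda_i}{t}_i
E_i^{(a-t)}F_i^{(b-t)}1_\lambda. \tag{a}
\end{equation}
Hence $\Ut$ has an automorphism $\omega$ exchanging $x^+1_\lambda$ and
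$x^-1_{-\lambda}$. By inspection of \ref{rel}(a)--(c), it also has an
anti-involution $*$ that fixes each $1_\lambda$ and exchanges $E_i^{(a)}$
with $F_i^{(a)}$.

Let $\Ut_i^+$ and $\Ut_i^-$ be the subalgebras generated by the
idempotents together with the $E_i^{(a)}1_\lambda$, respectively the
$F_i^{(a)}1_\lambda$. Together they generate the subalgebra
$\Ut_i=\Ut_i^-\Ut_i^+=\Ut_i^+\Ut_i^-$. A $\Ut_i$-module is
\emph{integrable} if each vector generates a submodule with finitely many
weights. A $\Ut$-module is integrable if it is so for every $i$. For
$\UA$-modules this is the usual notion. We do not assume that modules are
free of $\A$-torsion.

The \emph{$i$-weight} of a vector of weight $\mu$ is $\mu_i$. If $y$ has
$i$-weight $-r\le0$ and is killed by all $F_i^{(c)}$, $c\ge1$, then (a)
gives
\begin{equation}
F_i^{(r)}E_i^{(r)}y=y. \tag{b}
\end{equation}

\begin{lem}\label{symmetric}
Let $l\in\Z$. The $i$-weights of an integrable $\Ut_i$-module are all
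$\le l$ if and only if they are all $\ge-l$.
\end{lem}

\begin{proof}
By means of $\omega$ it is enough to prove one implication. We may assume
that the module is nonzero and has finitely many weights, with all
$i$-weights $\le l$. Let $y\ne0$ have the least $i$-weight $-r$. If
$r>l$, then $r>0$ because also $r\ge-l$. By \ref{basic}(b) the vector
$E_i^{(r)}y$ is nonzero. Its $i$-weight is $r>l$, a contradiction.
\end{proof}

\begin{lem}\label{rigid}
Let $M$, $M'$ be integrable $\Ut_i$-modules, and let $\nu\in X$ satisfy
$\nu_i>0$. Let $\psi\colon M\to M'$ be an $\A$-linear map that lowers
weights by $\nu$ and commutes with all $E_i^{(a)}$. Then $\psi=0$.
\end{lem}

\begin{proof}
We may assume that $M$ is nonzero and has finitely many weights, and we
use induction on their number. Let $-m$ be the least $i$-weight of $M$,
and let $M_0$ be the sum of the weight spaces of $i$-weight $-m$. By Lemma
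\ref{symmetric} all $i$-weights of $M$ are $\le m$. Hence the $i$-weights
of
\[
\Ut_i\,\psi(M_0)=\Ut_i^-\,\psi(\Ut_i^+M_0)
\]
are $\le m-\nu_i$. By the same lemma they are $\ge-m+\nu_i$. But
$\psi(M_0)$ lies in $i$-weight $-m-\nu_i$, so it is zero. Thus $\psi$
kills the submodule $\Ut_i^+M_0=\Ut_iM_0$, and induction applies to the
quotient of $M$ by it.
\end{proof}

\subsection{}\label{straighten}
Let $\J$ be the kernel of $\ft\to\fA$. Let $\J_0$ be the ideal generated
by the $D_i(a,b)$, and $\J_1$ the ideal generated by the $D_i(a,b)$ and
the $G_{ij}(m,n)$. Then $\J_0\subset\J_1\subset\J$.

Fix $k\in I$, $a\ge1$ and $\lambda\in X$. Moving $E_k^{(a)}$ to the right
through a monomial by \ref{rel}(b), (c) defines linear maps
$\partial_t\colon\ft\to\ft$, depending on $k,a,\lambda$, with
\begin{equation}
E_k^{(a)}x^-1_\lambda=x^-E_k^{(a)}1_\lambda
+\sum_{t=1}^a(\partial_tx)^-E_k^{(a-t)}1_\lambda. \tag{a}
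\end{equation}
For a monomial $x$, the element $\partial_tx$ is a combination of
monomials obtained from $x$ by lowering the exponents of its
$\theta_k$-factors by $t$ in total. If $x\in\J$, we map (a) to $\UA$ and
use the basis in \ref{f} to see that $\partial_tx\in\J$.

Let $L_i(m)$ be the span of the monomials of degree $m\alpha_i$. For
$i\ne j$ and $n\ge1$ put
\[
L_{ij}(m,n)=\sum_{r+s=m}L_i(r)\,\theta_j^{(n)}L_i(s).
\]
Let $\mathcal R$ be the union of all the sets $\J\cap L_i(m)$ and
$\J\cap L_{ij}(m,n)$. It contains the generators of $\J_1$. By the
description of $\partial_t$, it is stable under every $\partial_t$.

\begin{lem}\label{small}
We have $\mathcal R\subset\J_1$. Moreover, $\J\cap L_{ij}(m,n)\subset\J_0$
if $m\le-na_{ij}$.
\end{lem}

\begin{proof}
Modulo $\J_0$ the space $L_i(m)$ is spanned by $\theta_i^{(m)}$, which is
nonzero in $\f$. So $\J\cap L_i(m)\subset\J_0$.

Modulo $\J_0$ the space $L_{ij}(m,n)$ is spanned by the elements
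$u_r=\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(m-r)}$, $0\le r\le m$. The
coefficient of $\theta_i^{(r)}\theta_j^{(n)}$ in $G_{ij}(r,n)$ is a unit.
Induction on $r$ thus gives
\begin{equation}
L_{ij}(m,n)\subset\J_1+\sum_{r\le\min(m,\,-na_{ij})}\A u_r. \tag{a}
\end{equation}
Both assertions will follow once we show that the $u_r$ in (a) are
linearly independent in $\f$.

Suppose there is a relation among them, and let $r$ be the largest index
that occurs in it. Cancelling $\theta_i^{m-r}$ on the right, we find that
$\theta_i^{(r)}\theta_j^{(n)}\in\f\theta_i$. Choose $\lambda\in X^+$ with
$\lambda_i=0$ and $\lambda_j\ge n$. Then $F_i\eta_\lambda=0$, so
$F_i^{(r)}F_j^{(n)}\eta_\lambda=0$ in $\Lambda_\lambda$. This is
impossible, since $F_j^{(n)}\eta_\lambda$ is nonzero, is killed by $E_i$,
and has $i$-weight $-na_{ij}\ge r$.
\end{proof}

\begin{prop}\label{serre}
The relations \ref{rel}(d), (e) hold on every integrable $\Ut$-module.
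\end{prop}

\begin{proof}
By means of $\omega$ it is enough to show that $x^-$ acts as zero for all
$x\in\mathcal R$.

First let $x\in\J\cap L_i(m)$, with $m\ge1$. By induction on $m$, each
$(\partial_tx)^-$ acts as zero. So $x^-$ commutes with all $E_i^{(a)}$, by
\ref{straighten}(a). Lemma \ref{rigid}, with $\nu=m\alpha_i$, shows that
$x^-$ acts as zero. Hence the same is true for all $x\in\J_0$.

Now let $x\in\J\cap L_{ij}(m,n)$. If $m\le-na_{ij}$ then $x\in\J_0$ by
Lemma \ref{small}. Otherwise $x^-$ commutes with all $E_i^{(a)}$, by
induction on $m$. Lemma \ref{rigid} applies again, because
$\nu=m\alpha_i+n\alpha_j$ has $\nu_i=2m+na_{ij}>0$.
\end{proof}

\section{Weyl modules}\label{weyl}

We show that $\LA_\lambda$ keeps its universal property among modules for
the much larger algebra $\Ut$.

\begin{thm}\label{universal}
Let $M$ be an integrable $\Ut$-module generated by a vector $x$ of weight
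$\lambda$ that is killed by all $E_i^{(a)}$, $a\ge1$. If
$\lambda\notin X^+$ then $M=0$. If $\lambda\in X^+$, there is a
homomorphism of $\Ut$-modules $\LA_\lambda\to M$ sending $\eta_\lambda$ to
$x$.
\end{thm}

\begin{proof}
The $i$-weights of $\Ut_ix$ are $\le\lambda_i$. If $x\ne0$, Lemma
\ref{symmetric} gives $\lambda_i\ge-\lambda_i$, which proves the first
assertion.

Let $\lambda\in X^+$. Let $M'$ be the submodule of $M\oplus\LA_\lambda$
generated by $x'=(x,\eta_\lambda)$. It is enough to prove that the
projection $\phi\colon M'\to\LA_\lambda$ is injective. By Proposition
\ref{serre}, the product rule holds on $M'$. Put
\[
N_\ii=\sum_{a_1,\dots,a_r\ge0}\A\,F_{i_1}^{(a_1)}\cdots F_{i_r}^{(a_r)}x'
\qquad\text{for }\ii=(i_1,\dots,i_r).
\]
These subspaces are stable under all $E_k^{(a)}$, and $M'$ is their
directed union. We prove by induction on $r$ that
\begin{equation}
\text{$\phi$ maps $N_\ii$ bijectively onto the $\A$-span of $\B_\ii$.}
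\tag{a}
\end{equation}
This is clear for $r=0$. Assume it for $\ii$, and fix $i\in I$.

For $b\in\B_\ii$ let $\hat b\in N_\ii$ be its preimage. Let $N_l$ be the
span of those $\hat b$ for which $b$ lies on an $i$-string of length
$\ge l$. By (a) and \ref{strings}, $N_l$ is stable under the $E_i^{(a)}$.
Hence $M_l=\sum_{a\ge0}F_i^{(a)}N_l$ is a $\Ut_i$-submodule of $M'$. We
have $M_0=N_{(i,\ii)}$, and $M_l=0$ for large $l$.

Let $b_0,\dots,b_l$ be an $i$-string that meets $\B_\ii$. Then
$b_0\in\B_\ii$ by Theorem \ref{demazure}(ii). Let $y$ be the image of
$\hat b_0$ in $M_l/M_{l+1}$. A basis element of $i$-weight $>l$ lies on a
string of length $>l$, so $E_i^{(c)}y=0$ for $c\ge1$. By Lemma
\ref{symmetric} and the product rule,
\[
\Ut_iy=\sum_{a=0}^l\A F_i^{(a)}y.
\]
We claim that this submodule contains the image of every $\hat b_a$ with
$b_a\in\B_\ii$.

By Theorem \ref{demazure}(ii), we need only consider the case where the
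whole string lies in $\B_\ii$. Let $z$ be the image of $\hat b_l$. By (a)
and \ref{strings}(a), the vector $E_i^{(c)}z$ is the image of
$\hat b_{l-c}$ for $c\le l$, and it is zero for $c>l$. So the $i$-weights
of $\Ut_iz=\Ut_i^-\Ut_i^+z$ are $\le l$. By Lemma \ref{symmetric} they are
$\ge-l$, and therefore $F_i^{(c)}z=0$ for $c\ge1$. Now \ref{basic}(b)
gives
\[
z=F_i^{(l)}E_i^{(l)}z=F_i^{(l)}y.
\]
Thus $z$ and all $E_i^{(c)}z$ lie in $\Ut_iy$, as claimed.

It follows, by descending induction on $l$, that $N_{(i,\ii)}$ is spanned
by the vectors $F_i^{(a)}\hat b_0$, where $b_0,\dots,b_l$ runs over the
$i$-strings meeting $\B_\ii$ and $0\le a\le l$. By Theorem
\ref{demazure}(iii), these vectors are indexed by $\B_{(i,\ii)}$. Their
images $F_i^{(a)}b_0$ lie in the $\A$-span of $\B_{(i,\ii)}$, by Theorem
\ref{demazure}(i). By \ref{strings}(a) the transition matrix from these
images to $\B_{(i,\ii)}$ is unitriangular. So $\phi$ carries a spanning
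family of $N_{(i,\ii)}$ to a basis of the span of $\B_{(i,\ii)}$. This
proves (a) for $(i,\ii)$.
\end{proof}

\section{The algebra $\UA$}\label{Udot}

\subsection{}\label{verma}
For $\lambda\in X$ we make $\ft$ into a $\Ut$-module $V(\lambda)$. An
element of degree $\nu$ is given weight $\lambda-\nu$. The operator
$F_i^{(a)}$ is left multiplication by $\theta_i^{(a)}$. The operators
$E_i^{(a)}$, $a\ge1$, kill $1$. They are defined on longer monomials
recursively, by reading \ref{rel}(b), (c) from left to right. Since $\ft$
is free this is well defined, and the relations of $\Ut$ hold by
construction.

\begin{thm}\label{GK}
We have $\J=\J_1$. That is, $\fA$ is the $\A$-algebra with generators
$\theta_i^{(a)}$ and relations $D_i(a,b)=0$, $G_{ij}(m,n)=0$.
\end{thm}

\begin{proof}
Let $\lambda\in X^+$. By Lemma \ref{small}, $\J_1$ is spanned by the
products $yxz$ with $x\in\mathcal R$ and $y,z\in\ft$. Applying
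\ref{straighten}(a) first to $y$ and then to $x$, we see that $\J_1$ is a
submodule of $V(\lambda)$.

The left ideal $\mathcal N=\sum_i\sum_{a>\lambda_i}\ft\theta_i^{(a)}$ is a
submodule as well. Indeed, for $c\ge1$ the operator $E_k^{(c)}$ kills
$\theta_i^{(a)}$ if $k\ne i$ or $c>a$. For $c\le a$ we have
\[
E_i^{(c)}\cdot\theta_i^{(a)}=\qb{c-a+\lambda_i}{c}_i\theta_i^{(a-c)},
\]
and the coefficient vanishes when $a-c\le\lambda_i<a$.

Put $M=V(\lambda)/(\J_1+\mathcal N)$. We claim that the image of each
monomial $y$ is killed by $F_i^{(m)}$ for all large $m$. This is clear for
$y=1$. For $y=\theta_j^{(n)}y'$ it follows from the claim for $y'$, by the
product rule if $j=i$ and by \ref{small}(a) if $j\ne i$. Now $\Ut_i^+y$
is finitely generated over $\A$, and the product rule holds for the
$F_i^{(a)}$ on $M$. Hence $M$ is integrable.

Let $x\in\J$ have degree $\nu$. It kills $\eta_\lambda$, so by Theorem
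\ref{universal} it kills the generator of $M$. Thus
$x\in\J_1+\mathcal N$. If all $\lambda_i$ are large, then $\mathcal N$ is
zero in degree $\nu$, and so $x\in\J_1$.
\end{proof}

\begin{cor}\label{Upres}
(i) The algebra $\UA$ is presented by the relations \ref{rel}(a)--(e).

(ii) On every integrable $\Ut$-module the action factors through $\UA$.

(iii) If $\Omega\subset X$ has finite strings, then $\Ut$ and $\UA$ have
the same quotient by the relations $1_\mu=0$ $(\mu\notin\Omega)$.
\end{cor}

\begin{proof}
In the algebra presented by \ref{rel}(a)--(e), the elements
$x^\pm1_\lambda$ depend only on the image of $x$ in $\fA$, by Theorem
\ref{GK}. By the commutation relations this algebra is spanned by the
$b^-b'^+1_\lambda$. Their images form a basis of $\UA$, which proves (i).
Part (ii) follows from (i) and Proposition \ref{serre}. For (iii), apply
(ii) to the quotient of $\Ut$ acting on itself by left multiplication.
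\end{proof}

\section{Generalized $q$-Schur algebras}\label{schur}

\subsection{}
Let $\pi$ be saturated, and let $K(\pi)$ be the ideal of $\UA$ generated
by the $1_\mu$ with $\mu\notin W\pi$. By Corollary \ref{Upres} we have
$\That(\pi)=\UA/K(\pi)$, and $\T(\pi)=\That(\pi)$ if $W\pi$ has finite
strings.

For $\mu,\eta\in W\pi$ write $\mu\preceq\eta$ if one can go from $\mu$ to
$\eta$ within $W\pi$ by steps of the form $+a\alpha_i$, $a\ge1$. This is a
partial order, and $\mu\preceq\eta$ implies $\mu\le\eta$. If
$\lambda\in\pi$ and $\mu$ is a weight of $\Lambda_\lambda$, then
$\mu\preceq\lambda$.

\begin{lem}\label{dichotomy}
Exactly one of the following holds.

(i) For every $\mu\in W\pi$ there are only finitely many
$\eta\succeq\mu$. In this case $W\pi$ has finite strings.

(ii) There are $\lambda\in\pi$ and a component $J$, of finite or affine
type, such that every element of $\lambda+Q_J$ is $W_J$-conjugate to an
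element of $\pi$. In this case $W\pi$ does not have finite strings.
\end{lem}

\begin{proof}
In case (i) each set $W\pi\cap(\mu+\Z\alpha_i)$ is bounded above. It is
stable under $s_i$, so it is finite. In case (ii) the set $W\pi$ contains
$\lambda+Q_J$. It remains to deduce (ii) when (i) fails for some $\mu$.

There is then an index $j_0$ such that the coefficient of $\alpha_{j_0}$
in $\eta-\mu$ is unbounded as $\eta\succeq\mu$ varies. Let $J$ be its
component. The dominant conjugate of $\eta$ lies in $\pi$ and is
$\ge\eta$. Passing to a subsequence of these conjugates, we obtain
$\lambda\in\pi\cap(\mu+Q_I)$ and elements
\[
\lambda^{(k)}=\lambda+\sum_im_i^{(k)}\alpha_i\in\pi,\qquad
m_i^{(k)}\ge0,\qquad m_{j_0}^{(k)}\to\infty.
\]
If $j$ and $j'$ are adjacent, then
$0\le\lambda^{(k)}_j\le\lambda_j+2m_j^{(k)}-m_{j'}^{(k)}$. Hence
$m_j^{(k)}\to\infty$ for every $j\in J$.

By \cite[Theorem 4.3]{Kac} there is $h=\sum_{j\in J}u_j\alpha_j^\vee$,
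with all $u_j>0$, such that the numbers $\bil{h}{\alpha_j}$ ($j\in J$) are
all positive, all zero or all negative, according as $J$ is of finite,
affine or indefinite type. The last case cannot occur, because
$\bil{h}{\lambda^{(k)}}\ge0$ for all $k$.

Suppose that $J$ is affine and $\bil{h}{\lambda}=0$. Then $h$ vanishes on
$\mu+Q_I$. So the $\alpha_j^\vee$ ($j\in J$) vanish on
$\pi\cap(\mu+Q_I)$, and hence on $W\pi\cap(\mu+Q_I)$. No step in the
direction $\alpha_{j_0}$ is then possible, contrary to the choice of
$j_0$.

Thus $J$ is finite, or it is affine and $\bil{h}{\lambda}>0$. In either
case every element of $\lambda+Q_J$ is $W_J$-conjugate to a weight
$\kappa\in\lambda+Q_J$ with $\kappa_j\ge0$ for $j\in J$; for the affine
case see \cite[Proposition 5.8]{Kac}. This $\kappa$ is dominant, and
$\kappa\le\lambda^{(k)}$ for large $k$. So $\kappa\in\pi$.
\end{proof}

\begin{thm}\label{basis}
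Suppose that $W\pi$ has finite strings. The elements
\[
c^\lambda_{b,b'}=(b^-1_\lambda)(b'^-1_\lambda)^*
\qquad(\lambda\in\pi,\ b,b'\in\B(\lambda))
\]
form an $\A$-basis of $\T(\pi)$, and $\T(\pi)$ acts faithfully on
$\bigoplus_{\lambda\in\pi}\Lambda_\lambda$.
\end{thm}

\begin{proof}
Write $\T=\T(\pi)$, and let $\T^\pm$ be the span of the $x^\pm1_\mu$. Then
$\T=\T^-\T^+$. For $\eta\in W\pi$ let $\I_\eta$ be the ideal generated by
the $1_{\eta'}$ with $\eta'>\eta$. Straightening an element of
$\T^+1_{\eta'}\T^-$ produces terms in $\T^-1_{\eta''}\T^+$ with
$\eta''\ge\eta'$. Hence
\begin{equation}
\I_\eta=\sum_{\eta'>\eta}\T^-1_{\eta'}\T^+. \tag{a}
\end{equation}
The module $\T1_\eta/\I_\eta1_\eta$ satisfies the hypotheses of Theorem
\ref{universal}. So $1_\eta\in\I_\eta$ if $\eta\notin\pi$, while for
$\eta\in\pi$ we have
\begin{equation}
\T1_\eta\subset\I_\eta+\sum_{b\in\B(\eta)}\A\,b^-1_\eta,\qquad
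1_\eta\T\subset\I_\eta+\sum_{b\in\B(\eta)}\A\,(b^-1_\eta)^*. \tag{b}
\end{equation}
The second inclusion is obtained from the first by applying $*$.

Fix $\mu\in W\pi$. The space $1_\mu\T^-1_\eta\T^+$ is zero unless
$\eta\succeq\mu$, and by Lemma \ref{dichotomy} there are finitely many
such $\eta$. Descending induction on $\eta$, using (a) and (b), shows that
this space lies in the span of the $c^\lambda_{b,b'}$ with
$\lambda\ge\eta$. So the $c^\lambda_{b,b'}$ span $\T$.

Let $\lambda\in\pi$. Define linear forms $\varphi_b$ on $\Lambda_\lambda$
by $(b^-1_\lambda)^*u=\varphi_b(u)\eta_\lambda$ for $b\in\B(\lambda)$.
Since $\I_\lambda$ kills $\Lambda_\lambda$, a vector $u$ on which all
$\varphi_b$ vanish has $1_\lambda\T u=0$, by (b). As $\Lambda_\lambda$ is
simple, $u=0$. Counting dimensions in each weight space, we see that the
$\varphi_b$ are linearly independent. Hence so are the operators
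$c^\lambda_{b,b'}\colon u\mapsto\varphi_{b'}(u)\,b^-\eta_\lambda$ on
$\Lambda_\lambda$.

Finally, consider a combination of the $c^\lambda_{b,b'}$ whose
coefficients are not all zero. Choose $\lambda$ minimal among the weights
that occur in it. The terms with $\lambda'\ne\lambda$ kill
$\Lambda_\lambda$, because $\lambda'\not\le\lambda$. So the combination
acts nontrivially on $\Lambda_\lambda$.
\end{proof}

\begin{prop}\label{based}
For every saturated $\pi$, the ideal $K(\pi)$ is spanned over $\A$ by a
subset of $\Bd$.
\end{prop}

\begin{proof}
Call a subspace \emph{based} if it is spanned by canonical basis elements.

\emph{Step 1.} Suppose that $W\pi$ has finite strings. By Theorem
\ref{basis} the quotient $\UA/K(\pi)$ is torsion-free. So it is enough to
show that $K1_\zeta$ is based for each $\zeta$, where $K=\Q(v)K(\pi)$.
This is clear if $\zeta\notin W\pi$, so let $\zeta\in W\pi$.

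Only finitely many $\Lambda_\kappa$ with $\kappa\in\pi$ have $\zeta$ as a
weight. Let $\pi'$ be the smallest saturated set containing these
$\kappa$. By Theorem \ref{basis}, the map
$\T(\pi)1_\zeta\to\T(\pi')1_\zeta$ carries a basis to a basis. Hence
$K(\pi)1_\zeta=K(\pi')1_\zeta$, and we may assume that $\pi=\pi'$.

Choose $\lambda,\mu\in X^+$ with $\lambda-\mu=\zeta$ and
$P(\lambda,\mu)\subset K1_\zeta$. This is possible because the strings are
finite. With $M$ as in \ref{tensor}, it suffices to show that $KM$ is
based. Let $N$ be the sum of the weight spaces $1_\eta M$ such that $\eta$
is not below any element of $\pi$. Then $N$ is based and $\U^+$-stable,
and $N\subset KM$.

The set of weights of the integrable module $M/\U N$ is $W$-stable, and
each of them lies below one of finitely many elements of $\pi$. A weight
that is not dominant can be raised by a simple reflection, and this
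process must stop. It stops at a dominant weight, which lies in $\pi$.
Thus $K$ kills $M/\U N$. So $KM=\U N$, which is based by \ref{tensor}.

\emph{Step 2.} The algebra $\UA$ is the direct sum of the based ideals
$\UA_C=\bigoplus_{\zeta\in C}\UA1_\zeta$, where $C$ runs over the cosets
of $Q_I$ in $X$. We may therefore work in one $\UA_C$ and assume that
$\pi\subset C$. Suppose that $I$ is connected. By Lemma \ref{dichotomy},
either $W\pi$ has finite strings, and Step 1 applies, or $W\pi=C$, and
$K(\pi)\cap\UA_C=0$.

\emph{Step 3.} In general, choose $\zeta\in C$ and put $C_J=\zeta+Q_J$ for
each component $J$. Identify $C$ with $\prod_JC_J$ by
$\zeta+\sum_J\beta_J\mapsto(\zeta+\beta_J)_J$. This respects dominance,
the order $\le$, and the action of $W=\prod_JW_J$. It identifies $\UA_C$,
with its canonical basis, with the tensor product of the corresponding
algebras for the components.

Call a subset of $C$ a \emph{box} if it has the form
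$\prod_J(C_J\setminus W_J\pi_J)$, with each $\pi_J\subset C_J$ saturated
for $J$ (and possibly empty). The idempotents indexed by a box generate a
tensor product of ideals, which is based by Step 2. So it is enough to
show that $C\setminus W\pi$ is a union of boxes.

A weight with no dominant conjugate lies in a box for which one $\pi_J$
consists of all the $J$-dominant elements of $C_J$ and the others are
empty. A weight with dominant conjugate $\lambda=(\lambda^J)_J\notin\pi$
lies in the box for which $\pi_J$ consists of the $J$-dominant
$\kappa\in C_J$ with $\kappa\not\ge\lambda^J$. Since $\pi$ is saturated,
none of these boxes meets $W\pi$.
\end{proof}

\subsection{}\label{mainproof}
\emph{Proof of Theorem \ref{main}.} For (i), in view of Proposition
\ref{based}, we must show that an element $x\in\UA1_\zeta$ outside
$K(\pi)$ acts nontrivially on some module belonging to $\pi$. The
expansion of $x$ involves an element $b\in\Bd$ outside $K(\pi)$. Choose
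$\lambda,\mu\in X^+$ with $\lambda-\mu=\zeta$ and
$b\notin P(\lambda,\mu)$. The left ideal
$P(\lambda,\mu)+\Q(v)K(\pi)1_\zeta$ is based and does not contain $b$, so
it does not contain $x$. The quotient of $\Ud1_\zeta$ by it is an
integrable module belonging to $\pi$, and $x$ does not kill its generator.
This proves (i).

If $W\pi$ has finite strings, then $\T(\pi)=\That(\pi)$, so the map in
(ii) is an isomorphism. Otherwise take $\lambda$ and $J$ as in Lemma
\ref{dichotomy}(ii). Let $V$ be the module of \ref{verma} for the
subdiagram $J$. Let $\Lambda'$ be the Weyl module of highest weight
$\lambda$ for the subdiagram $I\setminus J$. Let the generators indexed by
$J$ act on the first factor of $V\otimes_\A\Lambda'$ and the others on the
second. Giving the product of the two generating vectors weight $\lambda$,
we obtain a $\Ut$-module.

Each of its weights is conjugate to a dominant weight
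$\lambda+\beta-\gamma$, where $\beta\in Q_J$, $\lambda+\beta\in\pi$ and
$\gamma\ge0$. Such a weight lies in $\pi$, so $V\otimes\Lambda'$ is a
$\T(\pi)$-module. For $j\in J$ the element $D_j(1,1)^-1_\lambda$ acts on
it nontrivially, because $V$ is a free algebra. Hence
$\T(\pi)\to\SA(\pi)$ is not injective. \qed

\section{Change of base ring}\label{basechange}

\subsection{}
Let $R$ be a nonzero commutative ring, made into an $\A$-algebra by
sending $v$ to a unit. Put ${}_R\Sch(\pi)=R\otimes_\A\SA(\pi)$, and define
${}_R\f$ and ${}_R\Ud$ in the same way.

\begin{cor}
The presentations of Theorem \ref{GK} and Corollary \ref{Upres}(i) hold
for ${}_R\f$ and ${}_R\Ud$. The algebra ${}_R\Sch(\pi)$ is free over $R$,
and it is presented by \ref{rel}(a)--(e) together with $1_\lambda=0$
$(\lambda\notin W\pi)$. The relations (d) and (e) can both be omitted if
and only if $W\pi$ has finite strings.
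\end{cor}

\begin{proof}
Presentations and bases are preserved by base change. For the necessity
of the condition, tensor the module constructed in \ref{mainproof} with
$R$. The element $D_j(1,1)$ remains nonzero in $R\otimes_\A\ft$.
\end{proof}

\subsection{}
Suppose that $W\pi$ has finite strings. The proof of Theorem \ref{basis}
shows that $\I_\lambda$ is spanned by the $c^{\lambda'}_{b,b'}$ with
$\lambda'>\lambda$. It also shows that, modulo $\I_\lambda$, the elements
$c^\lambda_{b,b'}$ with $b'$ fixed are multiplied on the left in the same
way as the basis $\B(\lambda)$ of $\LA_\lambda$. Moreover
$(c^\lambda_{b,b'})^*=c^\lambda_{b',b}$. So this basis of ${}_R\Sch(\pi)$
satisfies the axioms of a cellular basis \cite{GL}, with index sets that
may be infinite. The cell modules are the $R\otimes_\A\LA_\lambda$.

An element $b^-1_\lambda$ with $b\in\B(\lambda)$ lies in
$1_\mu\,{}_R\Sch(\pi)1_\lambda$ for some $\mu\preceq\lambda$, and
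$\mu=\lambda$ only for $b=1$. By Lemma \ref{dichotomy}(i), each $\mu$ has
only finitely many weights above it in the order $\preceq$. Hence, for a
field $R$, the algebra ${}_R\Sch(\pi)$ is an upper finite based
quasi-hereditary algebra in the sense of \cite[\S5]{BS}, with weight poset
$(\pi,\preceq)$. This extends the quasi-heredity proved in \cite{Donkin}
and \cite{Doty} to all symmetrizable types.

\subsection{}
The classical case is $v=1$. Over $\Q$, relation \ref{rel}(d) then says
that $E_i^{(a)}=E_i^a/a!$ and $F_i^{(a)}=F_i^a/a!$. Relation \ref{rel}(e)
says that $(\operatorname{ad}E_i)^mE_j^n=0$ for $m>-na_{ij}$, and likewise
for the $F$'s; this follows from the usual Serre relations by the Leibniz
rule. So ${}_\Q\Sch(\pi)$ is the quotient of the modified enveloping
algebra of the Kac--Moody algebra by the $1_\lambda$ with
$\lambda\notin W\pi$.

Since ${}_\Z\Sch(\pi)$ is free over $\Z$, it is the image of the Kostant
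form in this quotient. In particular, Donkin's integral generalized Schur
algebras are presented by \ref{rel}(a)--(c) with ordinary binomial
coefficients, together with $1_\lambda=0$ for $\lambda\notin W\pi$.

At $v=1$ the relations also make sense for a generalized Cartan matrix
that is not symmetrizable. Our proofs rely on canonical bases and do not
cover that case.

\section{Examples}\label{examples}

\subsection{}
Let the Cartan matrix be of finite type and let $\pi$ be finite. By
Theorem \ref{main}(ii), any list of relations that holds in $\SA(\pi)$ and
includes those of $\T(\pi)$ is a presentation. This applies to the list in
\S8 of the arXiv version of \cite{Doty}, once the Gaussian coefficient is
inserted in the product rule there. The algebra defined by that list is
therefore torsion-free.

\subsection{}
Torsion does occur without saturation. In type $A_1$ take $X=\Z$ and
$\alpha=2$, and impose $1_\mu=0$ for $\mu\ne\pm2$ on $\Ut$. The remaining
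generators are $1_{\pm2}$, $e=E^{(2)}1_{-2}$ and $f=F^{(2)}1_2$. Relations
\ref{rel}(c) and \ref{basic}(a) give
\[
(v+v^{-1})1_2=0,\qquad ef=1_2,\qquad fe=1_{-2}.
\]
So the algebra is a quotient of the ring of $2\times2$ matrices over
$\A/(v+v^{-1})$. It is this whole matrix ring, because it acts on the
quotient of $\LA_2$ by the submodule generated by the zero weight space,
and that quotient is free of rank two over $\A/(v+v^{-1})$. Over $\Q(v)$
the same relations define the zero algebra.

\subsection{}
The usual Serre relations cannot replace the higher order ones in Theorem
\ref{GK}, for any Cartan matrix of rank at least two. Let $i\ne j$, put
$m=1-a_{ij}$, choose a prime $p>m$, and take $R=\mathbb F_p$ with $v=1$.
Modulo the product rule, the part of $R\otimes\ft$ of degree
$p\alpha_i+\alpha_j$ has the basis
$\theta_i^{(r)}\theta_j\theta_i^{(p-r)}$, $0\le r\le p$. In this degree
the ideal generated by the usual Serre elements is spanned by the
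\[
\theta_i^{(r)}\,G_{ij}(m,1)\,\theta_i^{(s)}\qquad(r+s=p-m).
\]
The coefficient of $\theta_i^{(p)}\theta_j$ in such an element is $0$ or
$\pm\binom pm$, and so it vanishes in $R$. Its coefficient in
$G_{ij}(p,1)$ is $\pm1$. Thus $G_{ij}(p,1)$ does not lie in that ideal.

\end{document}
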